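# Characterising Minimal Models in DL-Lite: Reductions, Complexity, and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model of a knowledge base is *minimal* if no facts can be deleted from it without violating the knowledge base. Di Stefano, Manière, Ortiz, and Šimkus showed that concept satisfiability in minimal models is undecidable for the description logic EL and ExpSpace-hard for DL-Lite_horn. Decidability remained open for DL-Lite_horn and for its extension DL-Lite_bool. In this paper, we settle both questions. Minimality has an encoding by two copies of the vocabulary, due to Pearce, Tompits, and Woltran, and we show that in DL-Lite its second-order quantifier can be confined to unary predicates. The clauses under this quantifier then determine the complexity. For DL-Lite_horn, we obtain a reduction to Petri nets and prove that the problem is 2ExpSpace-complete, with data complexity in AC⁰. For DL-Lite_bool, it is undecidable, and for DL-Lite_krom it is NL-complete. Finally, decidability is also lost when default negation is added to DL-Lite_horn under the semantics of equilibrium logic.

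**Keywords:** minimal models, equilibrium logic, circumscription, description logics, Petri nets, computational complexity

## 1 Introduction

*Minimal-model reasoning* restricts attention to those models of a theory in which every fact is needed. It is the basic form of circumscription (McCarthy 1980), and for negation-free rules it coincides with reasoning under the stable-model semantics. In description logics, circumscription is well understood as long as only concepts are minimised and roles may vary (Bonatti et al. 2009). The *pure* case, in which all predicates are minimised, is much harder: Di Stefano et al. (2025) proved it undecidable already for EL.

This leaves the *DL-Lite family* (Calvanese et al. 2007; Artale et al. 2009), the other main group of lightweight description logics. A positive result is available for its weakest member, DL-Lite_core (Bonatti et al. 2023). For DL-Lite_horn, Di Stefano et al. (2025) established ExpSpace-hardness. To our knowledge, no upper bound has been found for this logic or for DL-Lite_bool.

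Our main contribution is a classification of concept satisfiability in minimal models for the four basic members of the family.

| Logic | Classical satisfiability | Satisfiability in minimal models |
|---|---|---|
| DL-Lite_core, DL-Lite_krom | NL-complete | NL-complete |
| DL-Lite_horn | P-complete | 2ExpSpace-complete |
| DL-Lite_bool | NP-complete | undecidable |

Thus, the Horn case is decidable, but the known lower bound was one exponential short.

Our method resembles that of Pearce et al. (2009). They represent a candidate model and a competing smaller one by two copies of the vocabulary, quantify over the second copy, and derive complexity bounds from the form of the resulting formula. For description logics, this quantifier ranges over binary relations and yields no bound by itself. We show that for DL-Lite it can be restricted to unary predicates. Each candidate model then gives rise to a set of propositional clauses, and three situations occur:

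- for Krom axioms, it suffices to test a single competing assignment;
- for Horn axioms, the quantifier can be replaced by forward chaining, which a Petri net can carry out; and
- for Boolean axioms, the quantifier can test whether two paths meet, which suffices to enforce a grid.

We proceed as follows. Section 2 fixes terminology. Section 3 gives the encoding and the characterisations derived from it, and Section 4 contains the complexity and undecidability results. Section 5 deals with default negation. Sections 6 and 7 discuss related work and remaining questions. One auxiliary hardness proof is given in an appendix.

## 2 Background

### 2.1 DL-Lite

A *role* $r$ is a role name $p$ or its inverse $p^-$, and we put $(p^-)^-=p$. A *basic concept* is a concept name or an expression $\exists r$. A *TBox* $\mathcal T$ is a finite set of axioms

$$B_1\sqcap\dots\sqcap B_k\sqsubseteq B_{k+1}\sqcup\dots\sqcup B_m\qquad(0\le k\le m)$$

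over basic concepts. An empty left side is written $\top$, and an empty right side $\bot$.

This is DL-Lite_bool. In DL-Lite_horn we require $m-k\le1$, in DL-Lite_krom $m\le2$, and in DL-Lite_core both conditions and $k\ge1$. Inclusions between Boolean combinations of basic concepts can be put into this form without new symbols.

An *ABox* is a finite set of assertions $A(a)$ and $p(a,b)$. We say that it *asserts* $A$ of $a$ in the first case, and $\exists p$ of $a$ and $\exists p^-$ of $b$ in the second. A *knowledge base* $\mathcal K$ consists of a TBox and an ABox.

Interpretations $I$ have a nonempty, possibly infinite domain, and $(\exists r)^I$ is the set of elements having an $r$-successor. Individual names denote themselves. This last assumption plays no role in the hardness results of Sections 4.2 and 4.3, which use a single individual.

We consider only the signature $\Sigma$ of the problem at hand, and write $\mathcal B$ for the set of basic concepts over $\Sigma$. The *type* of an element $d$ is
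$$\mathrm{tp}_I(d)=\{B\in\mathcal B\mid d\in B^I\}.$$
An interpretation is a model of $\mathcal T$ iff each of its types, read as a truth assignment, satisfies all axioms.

**Proposition 1.** Let $t$ assign to each element of a nonempty set $D$ a subset of $\mathcal B$ satisfying $\mathcal T$. Suppose that, for every role $r$, some $t(d)$ contains $\exists r$ iff some $t(e)$ contains $\exists r^-$. Then $\mathcal T$ has a model $I$ with domain $D$ and $\mathrm{tp}_I=t$. If $t(a)$ contains all concepts asserted of $a$, for every individual $a$, then $I$ is a model of $\mathcal K$.

*Proof.* Let $A^I=\{d\mid A\in t(d)\}$ and $p^I=\{d\mid\exists p\in t(d)\}\times\{e\mid\exists p^-\in t(e)\}$. ∎

Keeping the individuals and one element of each type, we see that every type realised in a model of $\mathcal K$ is realised in a finite one.

Call $X\subseteq\mathcal B$ *viable* if it is contained in a type realised in some model of $\mathcal T$. Viability can be decided in exponential time. Start from all sets satisfying $\mathcal T$, and repeatedly delete a set containing some $\exists r$ for which no remaining set contains $\exists r^-$. By Proposition 1, exactly the realised types survive.

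### 2.2 Minimal Models and Equilibrium Models

We write $J\subset I$ if $J$ and $I$ have the same domain, every predicate has in $J$ a subset of its extension in $I$, and $J\ne I$. A model $I$ of $\mathcal K$ is *minimal* if no $J\subset I$ is a model of $\mathcal K$. We study the following problem.

> MinSat: given $\mathcal K$ and a concept name $G$, does $\mathcal K$ have a minimal model $I$ with $G^I\neq\emptyset$?

Pearce et al. (2009) characterise the equilibrium models of a propositional theory by a formula of the form

$$\mathcal K'\wedge\neg\exists\Sigma\,\big((\Sigma<\Sigma')\wedge\tau[\mathcal K]\big).\tag{1}$$

The primed symbols describe the candidate model, and the unprimed ones a smaller competitor. The translation $\tau$ evaluates default negation on the primed copy, and implications on both copies.

The same formula applies to first-order theories (Ferraris et al. 2007). Our axioms are implications between negation-free formulas, so $\tau[\mathcal K]$ is equivalent to $\mathcal K\wedge\mathcal K'$. Hence, minimal models and equilibrium models coincide until we add negation in Section 5.

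### 2.3 Petri Nets and Tilings

The *coverability problem* asks whether a Petri net can reach, from a given marking, a marking with a token on a given place.

**Proposition 2** (Rackoff 1978). Coverability is decidable in exponential space.

In a *transducer-defined* Petri net, the places are the words of some length $\ell$ over a finite alphabet. Each transition is a *move* (one input place, one output place), a *fork* (one input, two outputs), or a *join* (two inputs, one output). The tuples of words forming these transitions are specified by three finite transducers.

**Proposition 3** (Baumann et al. 2020). Given such a net and places $w_{\rm init}$ and $w_{\rm fin}$, it is 2ExpSpace-hard to decide whether $w_{\rm fin}$ can be covered starting from a single token on $w_{\rm init}$.

A *tile* has an *entry colour* and an *exit colour* for each direction $\delta\in\{h,v\}$: west and east for $h$, south and north for $v$. In a *tiling*, each exit colour equals the entry colour of the next tile in that direction. We use two standard results (Berger 1966; see also van Emde Boas 1997).

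**Proposition 4.** The following questions about a finite set of tiles are undecidable:

1. Can $\mathbb N\times\mathbb N$ be tiled?
2. Given a colour $\#$ and a tile $\theta_0$, can some finite rectangle be tiled with $\theta_0$ in the south-west corner and with $\#$ on exactly the boundary edges?

## 3 Characterisations

### 3.1 Encoding the Minimality Check

In (1), we would like to quantify only over a second copy of the basic concepts. The following definition lists the clauses that this copy has to satisfy.

**Definition 1.** Let $I$ be a model of $\mathcal K$. A *solution* for $I$ assigns to each element $d$ a set $\lambda(d)\subseteq\mathrm{tp}_I(d)$ such that:

- (S1) each $\lambda(d)$ satisfies $\mathcal T$;
- (S2) $\lambda(a)$ contains all concepts asserted of $a$; and
- (S3) if $\exists r\in\lambda(d)$, then $\exists r^-\in\lambda(e)$ for some $e$ with $(d,e)\in r^I$.

An edge $(d,e)\in p^I$ is *redundant* if $p(d,e)$ is not in the ABox, $d$ has another $p$-successor, and $e$ has another $p$-predecessor.

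**Lemma 1.** A model $I$ of $\mathcal K$ is minimal iff it has no redundant edge and $\mathrm{tp}_I$ is its only solution.

*Proof.* Deleting a redundant edge changes no type, and so yields a smaller model. Given a solution $\lambda$, define $J$ by

$$A^J=\{d\mid A\in\lambda(d)\},\qquad p^J=\{(d,e)\in p^I\mid\exists p\in\lambda(d),\ \exists p^-\in\lambda(e)\}.$$

By (S3), $\mathrm{tp}_J=\lambda$. By (S1) and (S2), $J$ is a model of $\mathcal K$. If $\lambda\ne\mathrm{tp}_I$, then $J\subset I$.

Conversely, let $J\subset I$ be a model. Then $\mathrm{tp}_J$ is a solution for $I$. If it equals $\mathrm{tp}_I$, then $J$ lacks some edge $(d,e)\in p^I$, which cannot be in the ABox. As $d$ still has a $p$-successor and $e$ still has a $p$-predecessor in $J$, this edge is redundant. ∎

In particular, a concept name occurring on no right side of an axiom holds in a minimal model only where it is asserted.

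**Example 1.** Consider the assertion $A(a)$ and the axioms

$$A\sqsubseteq\exists p,\qquad A\sqsubseteq\exists q,\qquad\exists p^-\sqcap\exists q^-\sqsubseteq G.$$

The model with the facts $A(a)$, $p(a,b)$, $q(a,b)$, and $G(b)$ is minimal. So $G$ is satisfiable in a minimal model, although it is empty in the model with two distinct successors.

If we add an edge $p(a,c)$, then (S3) becomes a proper disjunction at $a$. We get a new solution by dropping $\exists p^-$ and $G$ at $b$.

### 3.2 Krom Knowledge Bases

Consider the graph on $\mathcal B$ with an edge from $B$ to $B'$ whenever $B\sqsubseteq B'$ is an axiom or $\{B,B'\}=\{\exists r,\exists r^-\}$. Let $R$ be the set of concepts from which $G$ is reachable. We treat $\top\sqsubseteq B$ as $\top\sqsubseteq B\sqcup B$, and disregard the order of disjuncts.

**Theorem 1.** For $\mathcal K$ in DL-Lite_krom, $G$ is nonempty in some minimal model iff $\mathcal K$ is satisfiable and one of the following holds:

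1. some member of $R$ is asserted of an individual; or
2. there is an axiom $\top\sqsubseteq B\sqcup B'$ with $B\in R$ such that $B'\in R$ or some model of $\mathcal K$ has an element outside $B'$.

*Proof.* In any model, $G$ is nonempty as soon as some member of $R$ is. Moreover, every finite model contains a minimal one. This proves the "if" direction in Case 1, and in Case 2 when $B'\in R$. In the remaining case, take a finite model with an element $d$ outside $B'$. In a minimal model contained in it, $d$ belongs to $B$.

Now let $I$ be minimal with $G^I\neq\emptyset$, and put $\lambda(d)=\mathrm{tp}_I(d)\setminus R$. By Lemma 1, $\lambda$ is not a solution. It satisfies (S3), all axioms $B\sqsubseteq B'$, and all axioms with right side $\bot$.

So either (S2) fails, which is Case 1, or some axiom $\top\sqsubseteq B\sqcup B'$ fails at an element $d$. In the latter case, one disjunct, say $B$, lies in $\mathrm{tp}_I(d)$ and hence in $R$. The other lies in $R$ or is false at $d$ in $I$. This is Case 2. ∎

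### 3.3 Horn Knowledge Bases

Let $\mathcal T$ be in DL-Lite_horn, and let $\mathrm{cl}(X)$ be the closure of $X\subseteq\mathcal B$ under the axioms with a nonempty right side. If $X$ is viable, then $\mathrm{cl}(X)$ is viable and satisfies $\mathcal T$. If $X$ is viable and contains $\exists r$, then $\{\exists r^-\}$ is viable.

The only clauses of Definition 1 that are not Horn are those in (S3). We show that the choice they offer can always be avoided, by building models in which no new edge competes with another one.

**Definition 2.** In a *construction*, each element $d$ has a *state* $(X_d,U_d)$. Here $X_d$ is a viable closed subset of $\mathcal B$, and $U_d$ is the set of roles for which $d$ already has a successor.

Initially, the elements are the individuals, the edges are those of the ABox, and $X_a$ is the closure of the concepts asserted of $a$. (If one of these sets is not viable, then $\mathcal K$ has no model and there is no construction.) There are two kinds of steps.

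- *Create:* add an element in state $(\mathrm{cl}(\emptyset),\emptyset)$.
- *Link*$(d,r,e)$: this requires that $\exists r\in X_d$, $r\notin U_d$, $r^-\notin U_e$, and that $X_e\cup\{\exists r^-\}$ is viable. Add an $r$-edge from $d$ to $e$, put $r$ into $U_d$ and $r^-$ into $U_e$, and replace $X_e$ by $\mathrm{cl}(X_e\cup\{\exists r^-\})$. The case $d=e$ is allowed.

We call $(d,r)$ an *open port* if $\exists r\in X_d$ and $r\notin U_d$. Note that $r\in U_d$ always implies $\exists r\in X_d$.

**Theorem 2.** For $\mathcal K$ in DL-Lite_horn, a set $X$ is the type of an element of some minimal model iff some finite construction produces an element $d$ with $X_d=X$.

*Proof.* For the "if" direction, continue the given construction as follows. For each open port $(d,r)$, create a new element $e$ and perform Link$(d,r,e)$. This is legal, since $\{\exists r^-\}$ is viable, and it does not change the set $X_{d'}$ of any older element $d'$.

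Treat all open ports in a fair order, and let $I$ be the limit, with $A^I=\{d\mid A\in X_d\}$. No port remains open, so $\mathrm{tp}_I(d)=X_d$ for all $d$, and $I$ is a model of $\mathcal K$.

If Link$(d,r,e)$ was performed, then $e$ is the only $r$-successor of $d$ in $I$. Indeed, $r$ was not in $U_d$ before this step and stays there afterwards. In particular, no edge is redundant.

Let $\lambda$ be a solution for $I$. We show by induction on the steps that $X_d\subseteq\lambda(d)$ holds throughout. For initial and newly created elements, this follows from (S1) and (S2). At Link$(d,r,e)$, we have $\exists r\in\lambda(d)$. Then (S3) gives $\exists r^-\in\lambda(e)$, and $\lambda(e)$ is closed by (S1). Thus $\lambda=\mathrm{tp}_I$, and $I$ is minimal by Lemma 1.

For the "only if" direction, let $I$ be minimal and $\mathrm{tp}_I(d_0)=X$. We first run a possibly transfinite construction inside $I$. All elements of $I$ are present from the start, the unnamed ones in state $(\mathrm{cl}(\emptyset),\emptyset)$. We maintain that $X_d\subseteq\mathrm{tp}_I(d)$ for all $d$, and that all edges used are edges of $I$.

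The map $d\mapsto X_d$ always satisfies (S1) and (S2). As long as it differs from $\mathrm{tp}_I$, it must violate (S3), by Lemma 1. So there are $d$ and $r$ with $\exists r\in X_d$ such that no $r$-successor $e$ of $d$ in $I$ has $\exists r^-\in X_e$. Choose any such successor $e$. Then Link$(d,r,e)$ is legal:

- $r\notin U_d$, since an $r$-edge already present at $d$ would lead to some $e'$ with $\exists r^-\in X_{e'}$;
- $r^-\notin U_e$, since $\exists r^-\notin X_e$; and
- $X_e\cup\{\exists r^-\}$ is contained in $\mathrm{tp}_I(e)$, hence viable.

Each step adds a role to $U_d$ and to $U_e$. So every element takes part in finitely many steps, and states are well defined at limit stages. The process ends with $X_d=\mathrm{tp}_I(d)$ for all $d$.

Now take the steps involving $d_0$. Close this set under adding, for each step in it, all earlier steps that share an element with that step. Each step has finitely many such predecessors, and the order of steps is well founded. By König's lemma, the closure is finite.

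Create $d_0$, if it is unnamed, and the other unnamed elements involved. Then perform the selected steps in their original order. Each step finds its elements in the same states as before. This is a finite construction ending with $X_{d_0}=X$. ∎

## 4 Complexity

### 4.1 Upper Bounds

**Theorem 3.** MinSat is NL-complete for DL-Lite_core and for DL-Lite_krom.

*Proof.* Classical satisfiability is NL-complete for both logics (Artale et al. 2009). The conditions of Theorem 1 consist of reachability and satisfiability tests. To test for an element outside $B'$, add $A(b)$ and $A\sqcap B'\sqsubseteq\bot$ for new symbols $A$ and $b$.

For hardness, add the assertion $G(b)$, with $G$ and $b$ new. A satisfiable knowledge base has a finite model and hence a minimal one, so the answer is positive iff $\mathcal K$ is satisfiable. ∎

**Theorem 4.** MinSat for DL-Lite_horn is in 2ExpSpace. For fixed $\mathcal T$ and $G$, it is in AC⁰.

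*Proof.* Whether a step of a construction is legal, and what it does, depends only on the states of the elements involved. We therefore form a Petri net whose places are the states and whose tokens are the elements.

A Create step is a transition without input. A Link step replaces two tokens by two tokens, or one by one if $d=e$. The initial marking counts the individuals in each state. This net can be computed in exponential time.

By Theorem 2, the answer is positive iff all initial states are viable and some place $(X,U)$ with $G\in X$ is coverable. Proposition 2 yields the first claim.

If $\mathcal T$ and $G$ are fixed, we may ignore assertions over other symbols, and the net is fixed. The set of markings from which a suitable place is coverable is upward closed. By Dickson's lemma, it has finitely many minimal elements. It thus suffices to check viability and to compare the numbers of individuals in each state with fixed constants. This is a first-order property of the ABox. ∎

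### 4.2 The Lower Bound for Horn Knowledge Bases

In a construction, an edge transmits only one bit, and it may end at any element. Nevertheless, whole words can be transmitted reliably, provided that only one word is in transit at a time. We use this to simulate the following device.

A *bag machine* consists of a number $n\ge2$, Boolean circuits

$$f:\{0,1\}^n\to\{0,1\}^n\quad\text{and}\quad g:\{0,1\}^{2n}\to\{0,1\}^n,$$

and two words $q_0,q_{\rm fin}\in\{0,1\}^n$ beginning with $0$. Words beginning with $0$ are *put words*, and the others are *get words*.

A configuration is a pair $(q,M)$ of a word and a multiset of put words. The moves are

$$(q,M)\to(f(q),M+q)\ \text{ for a put word }q,\qquad(q,M+w)\to(g(q,w),M)\ \text{ for a get word }q.$$

The machine *accepts* if a configuration with word $q_{\rm fin}$ is reachable from $(q_0,\emptyset)$.

**Lemma 2.** Acceptance of bag machines is 2ExpSpace-hard.

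*Proof.* See Appendix A. ∎

**Theorem 5.** MinSat for DL-Lite_horn is 2ExpSpace-complete. Hardness holds for ABoxes with a single assertion.

*Proof.* Membership is Theorem 4. For hardness, fix a bag machine. We use three *channels*, $\mathsf{put}$, $\mathsf{get}$, and $\mathsf{rel}$. The *channel of* a word is $\mathsf{put}$ or $\mathsf{get}$, according to its first bit.

For each channel $c$, position $j\le n$, and bit $b$, take a role name $r^c_{j,b}$, and abbreviate

$$\mathit{Out}^c_{j,b}=\exists r^c_{j,b},\qquad\mathit{In}^c_{j,b}=\exists(r^c_{j,b})^-.$$

An element *sends* $q$ on $c$ if it satisfies $\mathit{Out}^c_{j,q_j}$ for all $j$. It *has received* $q$ on $c$ if it satisfies $\mathit{In}^c_{j,q_j}$ for all $j$.

The ABox is $\{\mathit{Start}(o)\}$, and the TBox expresses the following.

- (H1) $\mathit{In}^c_{j,0}$ and $\mathit{In}^c_{j,1}$ are disjoint. The *In*-concepts of $\mathsf{rel}$ are disjoint from those of the other channels, and *Start* is disjoint from all *In*-concepts.
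- (H2) An element of *Start* sends $q_0$ on $\mathsf{put}$.
- (H3) An element that has received $q$ on $\mathsf{put}$ sends $f(q)$ on $\mathsf{rel}$. If $q=q_{\rm fin}$, it belongs to $G$.
- (H4) An element that has received $q$ on $\mathsf{rel}$ sends $q$ on the channel of $q$.
- (H5) An element that has received $w$ on $\mathsf{put}$ and $q$ on $\mathsf{get}$ sends $g(q,w)$ on the channel of $g(q,w)$.

Polynomially many Horn axioms suffice for this. Introduce a concept name for each gate and each truth value, and an axiom for each line of the gate's truth table. Add

$$\mathit{In}^c_{j,b}\sqsubseteq\mathit{Got}^c_j\quad\text{and}\quad\mathit{Got}^c_1\sqcap\dots\sqcap\mathit{Got}^c_n\sqsubseteq\mathit{Full}^c.$$

In (H3)–(H5), the axiom for an output bit has on its left side the value of that bit, the value of the first bit where a channel must be selected, and $\mathit{Full}^c$ for each input channel $c$. So nothing is sent on the basis of an incomplete word.

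Since $n\ge2$, the closure of a single *In*- or *Out*-concept respects (H1) and contains no further concept of the form $\exists r$. By Proposition 1, every closed set respecting (H1) is therefore viable. No *In*-concept occurs on a right side, so all open ports belong to *Out*-concepts.

Call a stage of a construction *regular* if two conditions hold. First, the open ports spell exactly one word $q$ on one channel $c$, where $c$ is $\mathsf{rel}$ or the channel of $q$. Second, each element other than $o$ is of one of the following kinds:

- *blank:* it has no *In*-concept;
- a *relay:* it has received a word on $\mathsf{rel}$, and nothing else;
- a *store:* it has received a word on $\mathsf{put}$, and nothing else; or
- *used:* it has received a word on $\mathsf{put}$ and a word on $\mathsf{get}$.

Such a stage *represents* $(q,M)$, where $M$ is the multiset of words held by the stores. The initial stage is regular and represents $(q_0,\emptyset)$.

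Consider the steps following a regular stage. Create steps only add blank elements. An element that has received a word on $c$ cannot be the target of a further link on $c$: the same bit is excluded by Definition 2, and the opposite bit by (H1).

Hence, no element completes a word unless all $n$ open ports are linked to the same element $e$. If this does not happen, no port is ever opened again, and $G$ is not newly derived. If it does, then after the last of these links we are in one of four cases.

1. $c=\mathsf{rel}$. By (H1), $e$ was blank. It becomes a relay, and the new stage again represents $(q,M)$, with $q$ now on its own channel.
2. $c=\mathsf{put}$. Again $e$ was blank. It becomes a store, and the new stage represents $(f(q),M+q)$. Moreover, $e$ belongs to $G$ iff $q=q_{\rm fin}$.
3. $c=\mathsf{get}$, and $e$ was a store holding $w$. It becomes used, and the new stage represents $(g(q,w),M-w)$. The ports spelling $g(q,w)$ are indeed open, because $e$ has previously sent only on $\mathsf{rel}$.
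4. $c=\mathsf{get}$, and $e$ was blank. No port is open, and no further link is possible.

Thus, a construction deriving $G$ follows an accepting run. Conversely, every run can be followed by using Cases 1–3, and once $q_{\rm fin}$ is reached, Case 2 derives $G$. The claim follows from Theorem 2 and Lemma 2. ∎

### 4.3 Undecidability for Boolean Knowledge Bases

With disjunction, a solution can choose what to keep. We let it choose a test, and arrange that a passed test forces it to keep everything. This is the *saturation* technique of Eiter and Gottlob (1995).

The difficulty is that DL-Lite cannot say that two edges have the same target. We therefore connect adjacent cells by a bundle of roles, encode messages by pairs of these roles, and use some of the messages to test the bundle itself.

**Theorem 6.** MinSat is undecidable for DL-Lite_bool. This also holds if only finite minimal models are admitted.

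*Proof.* We reduce Problem 2 of Proposition 4. Write $\bar\delta$ for the direction other than $\delta$, and call $\delta$ *open* for a tile if its exit colour in direction $\delta$ is not $\#$.

We may assume that both entry colours of $\theta_0$ are $\#$. We may also assume that the tile set is *tidy*: two tiles matching in direction $\delta$ on a colour other than $\#$ agree on whether their $\bar\delta$-entry colour is $\#$, and on whether their $\bar\delta$-exit colour is $\#$. To achieve this, record these two bits in those $\delta$-colours of each tile that differ from $\#$.

*The knowledge base.* For each direction $\delta$, colour $c\ne\#$, and *wire* $i\in\{0,\dots,9\}$, take a role name $w_{\delta,c,i}$. For a tile $\theta$ with entry colour $c$ and exit colour $c'$ in direction $\delta$, and a set $S$ of wires, let

$$\mathit{In}(\delta,S)=\mathop{\sqcap}_{i\in S}\exists w_{\delta,c,i}^-,\qquad\mathit{Out}(\delta,S)=\mathop{\sqcap}_{i\in S}\exists w_{\delta,c',i}.$$

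Either concept is read as $\bot$ if the colour in question is $\#$.

An element *holds the token* if it satisfies *Start*, or $\mathit{In}(\delta,\{1,3\})$ or $\mathit{In}(\delta,\{7,9\})$ for some $\delta$. The *options* of $\theta$ are:

- the *passes* $\mathit{Out}(\delta,\{1,3\})$ and $\mathit{Out}(\delta,\{7,9\})$, for open $\delta$;
- the *wire tests* $\mathit{Out}(\delta,\{i,i+1\})$, for open $\delta$ and $1\le i\le8$; and
- the *square test* $\mathit{Out}(h,\{2,4\})\sqcap\mathit{Out}(v,\{2,4\})$, if both directions are open.

The ABox is $\{\mathit{Start}(o),T_{\theta_0}(o)\}$. The TBox consists of the following axioms. Those in (B2)–(B6) are stated for each tile $\theta$, with $T_\theta$ as an additional conjunct on the left.

- (B1) Every element belongs to exactly one concept $T_\theta$.
- (B2) $\mathit{In}(\delta,\{i,i+1\})\sqsubseteq F$, for $1\le i\le8$.
- (B3) $\mathit{In}(\delta,\{2,4\})\sqsubseteq\mathit{Out}(\bar\delta,\{6,8\})$ if $\bar\delta$ is open, and $\mathit{In}(h,\{6,8\})\sqcap\mathit{In}(v,\{6,8\})\sqsubseteq F$.
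- (B4) $F\sqsubseteq\mathit{Out}(\delta,\{0,\dots,9\})$, for open $\delta$.
- (B5) $F\sqsubseteq\mathit{In}(\delta,\{0\})$ if the $\delta$-entry colour is not $\#$, and $\mathit{Out}(\delta,\{0\})\sqsubseteq F$.
- (B6) An element holding the token satisfies some option. If $\theta$ has no options, it satisfies $F$ instead.
- (B7) $\mathit{Start}\sqcap F\sqsubseteq G$.

*From a tiling to a minimal model.* Let the domain be the set of cells of the rectangle, with $o$ in the south-west corner. Each cell belongs to $F$ and to the concept of its tile. Only $o$ belongs to *Start* and $G$. Join each cell to the next one in direction $\delta$ by all ten roles for $\delta$ and their common colour.

This is a finite model $I$. Every role is a partial injection, so no edge is redundant.

Let $\lambda$ be a solution. By (B1), it keeps all tiles. Among the cells holding the token under $\lambda$, which include $o$, choose one whose sum of coordinates is maximal. If it is the north-east corner, it keeps $F$ by (B6). Otherwise, it keeps an option. This cannot be a pass, since the next cell would then hold the token by (S3). A wire test forces $F$ at the next cell by (B2), and the square test forces $F$ at the diagonally adjacent cell by (B3).

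So $\lambda$ keeps $F$ somewhere. By (S3), $F$ spreads forwards through (B4) and (B2), and backwards through (B5). It thus holds at every cell. Now (B4), (S3), and (B7) give $\lambda=\mathrm{tp}_I$. By Lemma 1, $I$ is minimal.

*From a minimal model to a tiling.* Let $I$ be minimal with $G^I\ne\emptyset$. By minimality, $\mathit{Start}^I=\{o\}$ and $G^I\subseteq\mathit{Start}^I\cap F^I$. Hence $o\in F^I$.

For a set $E$ of edges of $I$ on wires other than $0$, let $\lambda_E$ keep all tiles, *Start* at $o$, the concepts $\exists r$ witnessed by edges of $E$, and nothing else. Then $\lambda_E$ satisfies (S2) and (S3), as well as (B1), (B4), (B5), and (B7). It omits $F$, so it differs from $\mathrm{tp}_I$. By Lemma 1,

$$\lambda_E\text{ violates (B2), (B3), or (B6).}\tag{2}$$

Let $\delta$ be open for the tile of $d$, with exit colour $c$. Call $e$ the *$\delta$-neighbour* of $d$, written $\delta(d)$, if the $\delta$-entry colour of $e$ is $c$ and, for $1\le i\le9$, $e$ is the only $w_{\delta,c,i}$-successor of $d$.

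A *route* is a sequence starting at $o$ in which each further element is a neighbour of its predecessor. By (B2), all elements of a route belong to $F^I$. For a set $\pi$ of wires, the *$\pi$-edges* of a route are the edges on these wires that realise its steps.

*Claim 1. The last element $d$ of a finite route has a $\delta$-neighbour for every open $\delta$.*

Let $c$ be the exit colour. By (B4), $d$ has a successor on every wire. Fix $1\le i\le8$, any $w_{\delta,c,i}$-successor $e$, and any $w_{\delta,c,i+1}$-successor $e'$ of $d$. Let $\pi=\{7,9\}$ if $i\le4$, and $\pi=\{1,3\}$ otherwise. Let $E$ consist of the $\pi$-edges of the route and the two chosen edges from $d$ to $e$ and $e'$.

Under $\lambda_E$, only elements of the route hold the token, and each of them keeps an option. So (B6) holds. Only one edge of $E$ is on an even wire, so (B3) holds. By (2), (B2) is violated.

The wires in $\pi$ are not consecutive, and neither is equal or adjacent to $i$ or $i+1$. The violation must therefore be caused by the two chosen edges. Hence $e=e'$, and its $\delta$-entry colour is $c$. As $i$, $e$, and $e'$ were arbitrary, the claim follows.

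*Claim 2. There is no infinite route.*

Otherwise, its $\{1,3\}$-edges would form a set $E$ contradicting (2). In particular, no route visits an element twice, since the cycle could be repeated forever.

*Claim 3. If $d$ ends a finite route and both directions are open for $d$, then $v(h(d))=h(v(d))$.*

Both sides exist by Claim 1 and tidiness. Suppose that they differ. Let $E$ consist of

- the $\{1,3\}$-edges of the route,
- the edges on wires $2$ and $4$ from $d$ in both directions, and
- the edges on wires $6$ and $8$ from $h(d)$ in direction $v$ and from $v(d)$ in direction $h$.

By Claim 2, none of the four new targets lies on the route. So no element has incoming edges of $E$ on both an odd and an even wire, and (B2) holds. The first part of (B3) holds by the choice of $E$. The second part holds because the two final targets differ. Finally, (B6) holds as in Claim 1. This contradicts (2).

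By Claim 2, there are greatest $m$ and $n$ such that $h^m(o)$ and $v^n(o)$ exist. By Claims 1 and 3 and tidiness, an induction on $j$ shows that $d_{ij}=v^j(h^i(o))$ exists for all $i\le m$ and $j\le n$, and that $h(d_{ij})=d_{i+1,j}$ for $i<m$.

The tiles of these elements match, on colours other than $\#$. By Claim 1, $h$ is not open for $d_{m0}$, and $v$ is not open for $d_{0n}$. Tidiness propagates $\#$ from these two tiles and from $\theta_0$ along the whole boundary. We thus have a tiling of the required kind.

The minimal model built from a tiling was finite, so the reduction also applies to finite models. ∎

## 5 Adding Default Negation

We now allow conjuncts $\mathit{not}\ B$ on the left sides of Horn axioms, and call the resulting knowledge bases *normal*. Following (1), an *equilibrium model* is a model $I$, with *not* read as complement, such that no $J\subset I$ satisfies the knowledge base when each $\mathit{not}\ B$ is evaluated in $I$.

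Lemma 1 carries over with the same proof, if in (S1) we evaluate $\mathit{not}\ B$ in $\mathrm{tp}_I(d)$. Theorem 2 does not carry over. Negation can force many edges to start at the same element, and (S3) then acts as a disjunction.

**Theorem 7.** It is undecidable whether a normal knowledge base has an equilibrium model.

*Proof.* We reduce Problem 1 of Proposition 4, for tiles without the colour $\#$. We keep the Horn axioms (B2)–(B4). Let $\omega$ range over the sixteen wire tests and the square test, and let $\mathit{Opt}_\theta(\omega)$ be the corresponding option of $\theta$.

The ABox contains $\mathit{Start}(o)$ and $L_\omega(a_\omega)$ for each $\omega$. With new role names $u$, $z$, $b_\omega$, and $s_\omega$, we add the following axioms.

- (N1) The concepts $T_\theta$ are pairwise disjoint, $\mathop{\sqcap}_{\theta'\ne\theta}\mathit{not}\ T_{\theta'}\sqsubseteq T_\theta$, and $\mathit{not}\ F\sqsubseteq\bot$.
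- (N2) $\mathit{Start}\sqsubseteq\exists u$, $\ L_\omega\sqcap\exists u^-\sqsubseteq\exists b_\omega^-$, $\ \exists b_\omega\sqsubseteq\exists s_\omega$, and $T_\theta\sqcap\exists s_\omega^-\sqsubseteq\mathit{Opt}_\theta(\omega)$.
- (N3) $F\sqsubseteq\exists z^-$, $\ \exists z\sqsubseteq F$, $\ F\sqsubseteq\exists s_\omega^-$, and $F\sqcap L_\omega\sqsubseteq\exists u^-$.
- (N4) $\exists p\sqcap\mathit{not}\ \mathit{Start}\sqsubseteq\bot$, for each new role name $p$.

Let $I$ be an equilibrium model. By (N1), every element has exactly one tile and belongs to $F$. The concepts *Start* and $L_\omega$ hold only where asserted. By (N2)–(N4), $o$ therefore has a $u$-edge and a $b_\omega$-edge to $a_\omega$, and an $s_\omega$-edge to every element.

Fix an element $d$ and a test $\omega$. Let $E$ consist of the $u$-edge and the $b_\omega$-edge from $o$ to $a_\omega$, the $s_\omega$-edge from $o$ to $d$, and edges carrying out the test at $d$ as in Claim 1 or Claim 3, without a route. Define $\lambda_E$ as before, keeping also the asserted concepts $L_{\omega'}$.

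Then $\lambda_E$ satisfies (S2), (S3), (N1)–(N4), and (B4), but omits $F$. So it violates (B2) or (B3). For a wire test, this forces the two targets to coincide and to have the right entry colour. Hence every element has both neighbours. For the square test, only even wires are used, so it forces $v(h(d))=h(v(d))$. Consequently, $(i,j)\mapsto v^j(h^i(o))$ yields a tiling of $\mathbb N\times\mathbb N$.

Conversely, given a tiling, take the domain $\mathbb N\times\mathbb N$, with tiles, wires, and $F$ as in the proof of Theorem 6. Let $o=(0,0)$, and let the $a_\omega$ be distinct further cells. Add $u$- and $b_\omega$-edges from $o$ to $a_\omega$, and $z$- and $s_\omega$-edges from $o$ to all cells. This is a model. No element has two predecessors for the same role name, so no edge is redundant.

Any solution keeps all tiles by (N1). By (N2) and (S3), it keeps $\exists u^-$ at some $a_\omega$, hence $\exists s_\omega$ at $o$, and hence the test $\omega$ at some cell. This forces $F$ at some cell, and so at $o$ through the role $z$.

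From $o$, $F$ spreads to all cells by (B4) and (B2). All remaining concepts then follow from (B4), (N2), (N3), and (S3). By Lemma 1, we have an equilibrium model. ∎

## 6 Related Work

### 6.1 Minimal Models in Description Logics

The closest work is that of Di Stefano et al. (2025), who study the same reasoning problem. Theorem 5 raises their ExpSpace lower bound for DL-Lite_horn to 2ExpSpace and supplies the matching upper bound. Theorem 6 does not follow from their undecidability result for EL, since DL-Lite has no qualified existential restrictions. Theorem 3 extends the positive result for DL-Lite_core (Bonatti et al. 2023) to Krom axioms.

Other decidability results restrict the minimisation. Bonatti et al. (2009) and Lutz and Manière (2024) let all binary predicates vary, while Di Stefano et al. (2023) replace global minimality by a pointwise condition. In the present paper, all predicates are minimised globally, and no acyclicity condition is imposed.

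### 6.2 Encodings and Proof Techniques

Formula (1), and the use of such encodings for complexity analysis, are due to Pearce et al. (2009). The first-order version goes back to Ferraris et al. (2007). Di Stefano and Šimkus (2024) study equilibrium description logics through a translation to circumscription, and Alviano et al. (2017) prove undecidability results for existential rules under the second-order stable-model semantics.

Our lower bound for the Horn case rests on the result of Baumann et al. (2020), which in turn extends the construction of Lipton (1976). Saturation is due to Eiter and Gottlob (1995), and Di Stefano et al. (2025) also use it for minimal models in description logics. What we add are the characterisation by constructions, the transmission of words over unqualified roles, and the tests that force a bundle of such roles to have a common target.

## 7 Concluding Remarks

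We have determined the complexity of concept satisfiability in minimal models for the core, Krom, Horn, and Boolean variants of DL-Lite. All results were obtained from one encoding of the minimality check. For Horn axioms, the choices available to a smaller model can be eliminated, and what remains is a coverability problem of exponential size. Disjunction and default negation each restore these choices, and each leads to undecidability.

Two natural cases are not covered. First, the proof of Theorem 2 may produce infinite models, so it does not decide satisfiability in *finite* minimal models for DL-Lite_horn. Second, role inclusions can force an element to have several successors for the same role. We do not know whether the Horn case remains decidable in their presence.

## Appendix A. Proof of Lemma 2

We reduce the problem of Proposition 3. A word of the bag machine encodes the memory of a controller, including a *payload* field. A payload is a place of the net, one of two *coins*, or a dummy. The controller puts a payload into the bag by passing through a put word carrying it. After a get, it inspects the payload of the word returned. Internal steps are puts of dummies.

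Although $f$ and $g$ are functions, the controller can guess a bit. It puts both coins into the bag and performs a get. If a coin is returned, this coin determines the bit, and both outcomes are possible. Otherwise, the controller enters a rejecting loop.

The controller first puts $w_{\rm init}$ into the bag. It then repeatedly guesses one of the following actions.

- *Fire a transition.* Guess its kind and its places, and check the tuple with the corresponding transducer. Perform one get for each input place, checking that this place is returned. Then put the output places.
- *Stop.* Perform a get. If $w_{\rm fin}$ is returned, go to $q_{\rm fin}$.

Any failed check leads to the rejecting loop.

Between actions, the place payloads in the bag form a reachable marking, and every reachable marking can be obtained in this way. Leftover coins and dummies do not affect this. So the machine accepts iff $w_{\rm fin}$ is coverable.

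The controller stores a constant number of places and counters, and each of its steps is computable in polynomial time. Hence $n$, $f$, and $g$ can be constructed in polynomial time. ∎
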